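\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem1}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Sing}{\operatorname{Sing}}
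\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[Exceptional hypersurface singularities]{Three-dimensional exceptional
hypersurface singularities via minimizing weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kudryavtsev's description of the three-dimensional
exceptional log canonical hypersurface singularities and of their purely log
terminal blow-ups. The classification of the quasihomogeneous parts is obtained
as a necessary and sufficient test, a degree bound, and formulas for the
different and the complement index. His tables are not rederived row by row.
\end{abstract}
\maketitle

\section*{\bf Introduction}
In this paper we prove the main theorem of \cite{K1,K2} in the form below,
without sorting equations by their Newton polyhedra. Recall that a normal log
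canonical (lc) singularity $(X,0)$ is {\it exceptional} if every lc pair
$(X,\Theta)$ has, near $0$, at most one divisor of discrepancy $-1$.

\begin{theorem1}
Suppose that a polynomial $f$ defines an exceptional singularity
$(X,0)\subset(\CC^4,0)$ which is canonical $($respectively strictly lc$)$. Then
exactly one of the following holds.
\begin{enumerate}
\item In suitable coordinates there is a primitive weight $\bp$ such that
$X_\bp=\{f_\bp=0\}$ is exceptional and canonical $($respectively strictly lc and
canonical outside $0)$. The $\bp$-blow-up induces plt blow-ups of $X$ and $X_\bp$
with the same pair $(E,\Diff_E(0))$, and so with the same complement index. The
weight is unique: other suitable coordinates can only permute its entries.
\item In suitable coordinates $f_\bp=t^3+g_2^2(z,x,y)$ for some weight $\bp$ and
an irreducible quadratic form $g_2$. After a further coordinate change, the plt
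blow-up of $X$ is induced by a weighted blow-up of
$\CC^5\supset\{r=zy-x^2\}=\CC^4$. Its five weights are unique up to order, and
$$E=\{zy-x^2=r^2+t^3+tA(z,x,y)+B(z,x,y)=0\}.$$
\end{enumerate}
If $X$ is strictly lc, then $E$ is a $K3$ surface with Du Val singularities,
$\Diff_E(0)=0$, and $X$ is $1$-complementary. Conversely, in every dimension a
strictly lc quasihomogeneous hypersurface singularity that is canonical outside
$0$ is exceptional.

The equations of $E$ that occur for canonical $X$ are exactly those passing the
test of Theorem \ref{test}, which also gives the minimal complement index. The
different is given by \eqref{diff}. All the weights lie in the finite set of
Theorem \ref{bound}.
\end{theorem1}

\begin{proof}
By Theorem \ref{weight} and Proposition \ref{upgrade}, we can arrange that either
$X_\bp$ is canonical outside $0$ or $f_\bp=t^3+g_2^2$. Proposition \ref{plt} and
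Corollary \ref{type} then apply, directly in the first case and after Theorem
\ref{conic} in the second. By Corollary \ref{type}, $X$ determines a graded ring
whose minimal generators have the weights of the blow-up as their degrees. There
are four generators in case (1) and five in case (2). So the cases exclude each
other and the weights are unique. The same corollary covers the strictly lc
statements. The last paragraph is proved in \S4.
\end{proof}

This statement differs from that of \cite{K2} in two respects. First, the theorem
there refers to tables listing $f_\bp$, the different and the index. We determine
these data by a rule, the same for well-formed and not well-formed singularities.
We do not list the solutions of the rule, so {\it this paper does not certify the
printed rows or the completeness of the printed list}. At least one row needs a
correction (Example \ref{rows}). Second, \cite{K2} asserts the uniqueness of
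$\bp$ before separating the cases. Read literally, this fails in case (2)
(Example \ref{nonunique}), and we prove the uniqueness of the five weights
instead.

The idea of the proof is to minimize $(\sum p_i-\bp(f))^4/\prod p_i$ over all
coordinates and weights. If the resulting $f_\bp$ is not lc, we look at a minimal
lc centre. It is normal, and this leads to $t^3+g_2^2$.

For non-degenerate canonical $f$, the reduction to $f_\bp$ and the finiteness of
the weights are due to Ishii and Prokhorov \cite{IP}. Tomari \cite{T} found
suitable coordinates for simple $K3$ singularities of multiplicity two. Our
functional is modelled on Li's normalized volume \cite{Li}, and optimizing over
coordinates goes back to Varchenko's adapted coordinates. Definition \ref{bal} is
a graded form of a condition of Reid, studied in \cite{IT}. No result of
\cite{K1,K2} is used in our proofs.

Weighted blow-ups are treated in \S1. The coordinates and the weight are found in
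\S2, case (2) is studied in \S3, and \S4 contains the classification.

\section{\bf Structure of weighted blow-ups}
Let $(\OO,\mm)$ be the local ring of $\CC^N$ at $0$, $N\ge3$. {\it Coordinates}
are regular systems of parameters of $\OO$; each gives a biholomorphic change of
$(\CC^N,0)$. For $\bw\in\RR^N_{\ge0}$ put $|\bw|=\sum w_i$. Let $\bw(h)$ be the
least weight of a monomial of $h$, and $h_\bw$ the sum of the terms of that
weight. We call $h$ {\it lc} if $(\CC^N,\dv h)$ is lc at $0$. Where $x_i\ne0$, a
quasihomogeneous variety is locally the product of a line and its {\it slice}
$\{x_i=1\}$. So its singularities outside $0$ can be read from the slices.

We use the following published results.
\begin{itemize}
\item[(F1)] Let $S$ be a normal Cartier divisor on a normal Gorenstein variety
$V$, and let $\Theta\ge0$ be $\QQ$-Cartier with no component in $S$. Then
$(V,S+\Theta)$ is lc (resp.\ plt) near $S$ if and only if $(S,\Theta|_S)$ is lc
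(resp.\ klt) \cite{Kk}, \cite[5.50]{KM}. The reduced boundary of a plt pair is
normal \cite[5.51]{KM}. The properties lc, plt and klt pass up and down crepant
finite covers \cite[5.20]{KM}.
\item[(F2)] If $(\CC^N,\Theta)$ is lc but not klt at $0$, then there is a minimal
lc centre through $0$, and it is normal at $0$ \cite[1.5, 1.6]{Ka}.
\item[(F3)] Let $(Y,E)\to(X,0)$ be a plt blow-up of a klt point and
$\Delta=\Diff_E(0)$. Then $X$ is exceptional if and only if $(E,\Delta^+)$ is klt
for all $\Delta^+\ge\Delta$ with $K_E+\Delta^+\sim_\QQ0$. If $\dim X=3$, it is
enough to test the $n$-complements with $n\in\{1,2,3,4,6\}$ (\cite[4.9]{Pr},
based on Shokurov's work). An exceptional klt singularity has only one plt
blow-up \cite[2.4]{IP}.
\item[(F4)] If a three-dimensional lattice polytope has exactly one interior
lattice point, then this point divides each chord through it in a ratio of at
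most $41:1$ \cite[Theorem 2.6]{AKN}.
\end{itemize}

\begin{remark}\label{outside}
An exceptional hypersurface point $(X,0)$ is clearly singular. It is also klt,
hence canonical, outside $0$. Indeed, some lc pair $(X,\Theta)$ has $0$ as an lc
centre, and an lc centre of $X$ of positive dimension would give this pair a
second divisor of discrepancy $-1$. By (F1), $(\CC^N,X)$ is lc, and plt outside
$0$.
\end{remark}

\begin{construction}\label{con}
Let $X=\{f=0\}\subset M=\CC^N$. We give the ambient coordinates $x_j$ positive
integral weights $p_j$ with greatest common divisor $1$, in one of two settings.
\begin{itemize}
\item[(A)] The ambient space is $M$. Put $\MM=\CC^N\times\CC_s$.
\item[(B)] Here $N=4$, $q=zy-x^2$, and $M=\{r=q\}\subset\CC^5_{r,t,z,x,y}$. The
weights are $\bp=(3\delta,2\delta,2\alpha,\alpha+\beta,2\beta)$, where
$\gamma:=3\delta-2\alpha-2\beta>0$. Put
$\MM=\{q=s^\gamma r\}\subset\CC^5\times\CC_s$.
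\end{itemize}
We work near the normal variety $M_0=\{s=0\}\subset\MM$. The substitution
$x_j\mapsto s^{p_j}x_j$ defines $\sigma\colon\MM\to M$. Let $\nu(h)$ be the order
of $\sigma^*h$ along $M_0$. The {\it initial form} of $h$ is
$(s^{-\nu(h)}\sigma^*h)|_{M_0}$. Let $d=\nu(f)$ and let $g$ be the initial form
of $f$; in (A) it is $f_\bp$. {\it We assume that $g$ has no linear term.} Put
$$\XX=\{s^{-d}\sigma^*f=0\},\qquad R=\CC[M_0]/(g),\qquad X_0=\Spec R,$$
$$a=|\bp|-d\ \text{ in (A)},\qquad a=|\bp|-2(\alpha+\beta)-d\ \text{ in (B)}.$$
Let $\MM_i,H_i,\XX_i,S_i$ be the slices $\{x_i=1\}$ of $\MM,M_0,\XX,X_0$. The map
$\sigma|_{\MM_i}$ is \'etale outside $H_i$. The quotients $\XX_i/\ZZ_{p_i}$ are
the charts of the $\bp$-blow-up $\varphi\colon Y\to X$. Let $E$ be its reduced
exceptional divisor.

Pull back the form $\bigwedge dx_j/f$ in (A), or the residue on $M$ of
$\bigwedge dx_j/((q-r)f)$ in (B). This gives
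\begin{equation}\label{jac}
K_{\MM_i}+\XX_i+H_i=\sigma^*(K_M+X)+aH_i .
\end{equation}
So $a$ is the log discrepancy of $\nu$ with respect to $(M,X)$. The quotient map
$\rho\colon\XX_i\to Y$ is \'etale outside $S_i$. Hence, if the $\XX_i$ are normal
and the $S_i$ are reduced, then
\begin{equation}\label{cover}
\rho^*(K_Y+E)=K_{\XX_i}+S_i=\sigma^*K_X+aS_i .
\end{equation}
\end{construction}

\begin{lemma}[cf.\ {\cite[8.14]{Ko}}]\label{cone}
Let $\bw$ be a positive rational weight and $c>0$ a rational number. Assume that
$(\CC^N,c\dv h_\bw)$ is lc outside $0$ and $c\,\bw(h)\le|\bw|$. Then
$(\CC^N,c\dv h)$ is lc at $0$. If the inequality is strict, then $0$ is not an lc
centre.
\end{lemma}
\begin{proof}
Scale $\bw$ to be primitive. As in \eqref{jac}, the crepant boundary on $\MM_i$ is
$$c\dv(s^{-\bw(h)}\sigma^*h)+H_i-\big(|\bw|-c\,\bw(h)\big)H_i.$$
The first two terms form an lc boundary by (F1).
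\end{proof}

\begin{corollary}\label{cubic}
A germ $h(T,z,x)$ is lc in each of the following cases.
\begin{enumerate}
\item It is smooth, or its quadratic part has rank at least $2$.
\item Its initial form for a weight $(3\kappa,2\kappa,1)$ with rational
$0<\kappa\le1$ is $T^2+C(z,x)$, where $C(z,1)$ is a monic cubic which is not a
cube.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{cone} with $c=1$, using the weight $(1,1,1)$ in (1). Outside $0$
the initial form has at worst normal crossings, and in (2) we have
$6\kappa\le5\kappa+1$.
\end{proof}

In setting (A) the next statement is well known; compare \cite[\S3]{IP},
\cite[\S1]{K2} and \cite[2.5]{Z}.

\begin{proposition}\label{plt}
Assume that $X_0$ is canonical outside $0$. Then $\varphi$ is a plt blow-up,
$K_Y+E=\varphi^*K_X+aE$, and $R$ is the graded ring of the valuation $\ord_E$ on
$\OO_{X,0}$. Moreover $E=\Proj R$ and
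\begin{equation}\label{diff}
\Diff_E(0)=\sum_\Gamma\Big(1-\frac1{m_\Gamma}\Big)\Gamma,\qquad
m_\Gamma=\gcd\{p_j:\ x_j|_\Gamma\ne0\},
\end{equation}
where $\Gamma$ runs over the prime divisors of $E$. The same holds for the
$\bp$-blow-up of $X_0$.
\end{proposition}
\begin{proof}
The connected complete intersection $X_0$ is normal by Serre's criterion, so $R$
is a domain and $E$ is prime. By (F1) the varieties $\XX_i$ are normal and
$(\XX_i,S_i)$ is plt. Hence $X$ is normal, and $(Y,E)$ is plt by \eqref{cover}.
The divisor $-E$ is $\varphi$-ample by construction.

No $x_j$ is zero in $R$, because the equations have no linear terms. As $\bp$ is
primitive, $\ZZ_{p_i}$ acts freely at a general point of $S_i$. Thus
$\rho^*E=S_i$. This gives the formula for $K_Y+E$ and shows that $\ord_E$ is the
order in $s$ on $\XX$, whose graded ring is $R$. Restricting \eqref{cover} to
$S_i$ gives $K_{S_i}=\rho^*(K_E+\Diff_E(0))$. The stabilizer of a general point
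over $\Gamma$ has order $m_\Gamma$, so \eqref{diff} is the Hurwitz formula. For
$X_0$, repeat the argument with $\XX=X_0\times\CC$.
\end{proof}

\begin{corollary}\label{type}
Assume that $X_0$ is canonical outside $0$. Then each of $X$ and $X_0$ is
canonical if and only if $a>0$, and strictly lc if and only if $a=0$. If one of
them is exceptional, then so is the other, and $R$ depends only on $X$. If $a=0$,
then both are exceptional and $1$-complementary, $\Diff_E(0)=0$, and for $N=4$
the surface $E$ is $K3$ with Du Val singularities.
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{plt}. For $a>0$ the second one
is (F3). Let $a=0$. Then $E$ is the only divisor of discrepancy $-1$, and any
nonzero boundary through $0$ would lower its discrepancy. So $X$ and $X_0$ are
exceptional, and the zero boundary is a $1$-complement. Since $K_Y+E\sim0$ is
Cartier, the different is integral, hence zero. Thus $K_E\sim0$ and $E$ is
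canonical. For $N=4$ the ring $R$ is Cohen--Macaulay of dimension three, so
$H^1(E,\OO_E)=H^2_{R_+}(R)_0=0$.
\end{proof}

\begin{proposition}\label{upgrade}
Let $X$ be exceptional. Assume that $a=0$ or that $(M_0,X_0)$ is lc outside $0$.
Then $X_0$ is canonical outside $0$.
\end{proposition}
\begin{proof}
We have $a\ge0$, since $(M,X)$ is lc. The pair $(\MM_i,\XX_i+H_i)$ is lc, by
\eqref{jac} under the first assumption and by (F1) under the second. Hence
$(\MM_i,\XX_i)$ has no lc centre inside $H_i$. It is plt outside $H_i$ by Remark
\ref{outside}, so it is plt. By (F1), $\XX_i$ is normal and $(\XX_i,S_i)$ is lc.
In particular \eqref{cover} holds.

We now argue as in \cite[2.4]{IP}. Take $k>a$ divisible by all $p_j$ and put
$\Theta=\frac ak\dv\big(\sum c_jx_j^{k/p_j}\big)$ on $X$, with general $c_j$. Its
pull-back to $\XX_i$ is $aS_i$ plus $a/k$ times a general member of a free linear
system. By \eqref{cover} and Bertini's theorem,
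$K_Y+E+\Theta_Y=\varphi^*(K_X+\Theta)$ is lc. As $X$ is exceptional, $E$ is prime
and $(Y,E)$ is plt. Hence $(\XX_i,S_i)$ is plt, and the Gorenstein varieties
$S_i$ are canonical.
\end{proof}

\section{\bf Choice of the quasihomogeneous part}
In this section and the next one, $X=\{f=0\}\subset\CC^4$ is exceptional. Let $J$
be the ideal generated by $f$ and its partial derivatives. It does not depend on
the coordinates.

\begin{lemma}\label{proper}
There is $\varepsilon>0$ such that $a(\nu)+\nu(\mm)\ge\varepsilon\,\nu(J)$ for
every divisorial valuation $\nu$ centred at $0$. Here $a(\nu)$ is the log
discrepancy with respect to $(\CC^4,X)$.
\end{lemma}
\begin{proof}
Take a log resolution of $f\cdot J\cdot\mm$ and a prime divisor $F$ on it with
$\ord_FJ>0$. If the centre of $F$ is $0$, then $\ord_F\mm>0$. Otherwise
$a(\ord_F)>0$ by Remark \ref{outside}. So for small $\varepsilon$ the inequality
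holds for all divisors on the resolution. It says that a certain simple normal
crossing divisor has coefficients at most $1$. Therefore it holds for all
divisorial valuations.
\end{proof}

\begin{definition}\label{bal}
Let $g$ be quasihomogeneous with positive weight $\bp$. {\it Graded coordinates}
are four $\bp$-homogeneous generators of the polynomial ring. We call $g$
{\it balanced} if $\bw(g)<|\bw|$ for all nonzero $\bw\in\RR^4_{\ge0}$, in all
graded coordinates.
\end{definition}

\begin{proposition}\label{min}
There are coordinates and a primitive weight $\bp$ such that $\bp(f)=|\bp|$ or
$f_\bp$ is balanced.
\end{proposition}
\begin{proof}
For any coordinates and any $\bp\in\RR^4_{>0}$ put $a=|\bp|-\bp(f)\ge0$ and
$$\Phi=\frac{a^4}{p_1p_2p_3p_4}.$$
We first show that $\Phi$ attains its infimum. Take a minimizing sequence of
coordinates and rational weights, with $|\bp|=1$ and $\bp$ convergent.

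Suppose that $\min p_i\to0$. Then $a\to0$, so $\bp(f)\to1$, and $\bp(J)\to0$ by
Lemma \ref{proper}. Since $\bp(J)\ge\bp(f)-\max p_i$, the weight of one
coordinate, say $t$, tends to $1$, and the others tend to $0$. Thus the order $k$
of $f(0,z,x,y)$ tends to infinity. In the completion of $\OO$ write
$f=tu+f(0,z,x,y)$, where $u\in\mm$. Then $J\subset(t,u)+\mm^{k-1}$. As
$\dim\Sing X\le1$, there are fixed $\ell\in\mm$ and $\tau$ with
$\mm^\tau\subset J+(\ell)$. For $k>\tau+1$, Nakayama's lemma gives
$\mm^\tau\subset(t,u,\ell)$. This is impossible in dimension four.

So the limit weight is positive. Since $\bp(f)\le1$, only monomials of bounded
degree matter for $\bp(f)$. Pass to a subsequence along which the same ones among
them occur in $f$. The coordinates of any of its terms, together with the limit
weight $\bp$, realize the infimum.

Assume that $a>0$ at the minimum. Passing to graded coordinates does not change
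$\Phi$. If $\bw(f_\bp)\ge|\bw|$ in such coordinates, replace $\bp$ by
$\bp+\eta\bw$ with small $\eta>0$. Then $a$ does not increase and $\prod p_i$
increases, a contradiction. So $f_\bp$ is balanced.

Finally, replace $\bp$ by a nearby rational vector satisfying all the rational
linear relations that $\bp$ satisfies, and rescale it. This preserves $f_\bp$,
the set of graded coordinates, and the equality $a=0$ if it holds.
\end{proof}

The following fact of commutative algebra is known. We include a proof.

\begin{lemma}\label{square}
Let $I$ be the ideal of a normal surface germ $W\subset(\CC^4,0)$. A function of
multiplicity at least $2$ along $W$ belongs to $I^2$.
\end{lemma}
\begin{proof}
As $W$ is Cohen--Macaulay, $I$ has a free resolution $0\to F_1\to F_0$. The module
$\operatorname{Tor}_1(I,I)$ is a torsion submodule of $F_1\otimes I$, so it is
zero. Thus the tensor square of the resolution resolves $I\otimes I$. It has
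length two, so the direct summand $\operatorname{Sym}^2I$ has depth at least $2$.
The surjection $\operatorname{Sym}^2I\to I^2$ is bijective outside $0$, where $W$
is smooth, so it is bijective. Hence $\OO/I^2$ has positive depth. The class of
our function in $\OO/I^2$ is supported at $0$, and therefore it vanishes.
\end{proof}

\begin{proposition}\label{key}
Let $g$ be balanced and not lc. Then in some graded coordinates
$g_\bw=t^3+g_2^2(z,x,y)$, where $\bw\in\ZZ^4_{\ge0}$ and $g_2$ is an irreducible
quadratic form.
\end{proposition}
\begin{proof}
Weights are listed in the order $t,z,x,y$. We say that $\bw$ {\it excludes} a
possibility if that possibility gives $\bw(g)\ge|\bw|$. The weight $(1,1,1,1)$
shows that $g\notin\mm^4$.

Let $c<1$ be the lc threshold of $g$, and let $W$ be the minimal lc centre of
$(\CC^4,c\dv g)$ through $0$. It is $\CC^*$-invariant, it is normal by (F2), and
$W\ne\{0\}$ by Lemma \ref{cone}. The pair $(\CC^4,\dv g)$ is not lc at any point
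of $W$. If $W$ is smooth, then it is a coordinate subspace in some graded
coordinates.

If $W=\{h=0\}$ is a divisor, then $h^2\mid g$. Since $g\notin\mm^4$, we can take
$h=t$, and $(1,0,0,0)$ excludes this. Two cases remain.

\smallskip
{\it Case 1: $W$ is a surface, with ideal $I$.} By Lemma \ref{square},
$g\in I^2$. Since $g\notin\mm^4$, the ideal $I$ contains a graded coordinate, and
$I=(t,h(z,x,y))$. The weight $(1,1,0,0)$ excludes $h=z$, so $h\in\mm^2$. Write
$$g=At^2+2Bth+Ch^2$$
with homogeneous $A,B,C$. We have $AC-B^2\in I$, since otherwise $g$ has normal
crossings at a general point of $W$. The weight $(2,1,1,1)$ excludes
$A,B,C\in\mm$. Hence $A$ or $C$ is a nonzero constant, which we scale to $1$.

If $A=1$, then $g\in(t+Bh)^2+Ih^2$. Take $t+Bh$ as the new $t$; then $(3,1,1,1)$
excludes this. So $C=1$ and $A,B\in\mm$. Writing $A-B^2=2K(h+Bt)+Lt$, we get
$$g=(h+Bt+Kt^2)^2+(L-K^2t)\,t^3 .$$
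As $g\notin\mm^4$, the coefficient of $t^3$ is a nonzero constant, say $1$. Let
$g_2$ be the quadratic part of $h$. If $g_2$ is degenerate, then a graded linear
change removes $y$ from it, and $(4,3,3,2)$ excludes this. So $g_2$ is
irreducible, and $g_{(4,3,3,3)}=t^3+g_2^2$.

\smallskip
{\it Case 2: $W$ is a curve.} Being normal, it is the $y$-axis in some graded
coordinates. The germ $h=g(t,z,x,1)$ is not lc. We follow the classical
recognition of Du Val singularities, keeping track of the powers of $y$.

Each monomial in $t,z,x$ occurs in $g$ with at most one power of $y$. We also use
the following remark. Suppose that a $\bp$-homogeneous form of degree $m$ in
$t,z,x$ over $\CC[y]$ becomes a nonzero $m$-th power at $y=1$. Then it equals
$y^iL^m$, where the linear form $L$ has a nonzero constant among its
coefficients, and so is a graded coordinate. Indeed, if $t$ and $z$, say, both
occur, then the terms in $t^m$ and $t^{m-1}z$ show that $p_t-p_z\in\ZZ p_y$. So
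the linear form can be made homogeneous by powers of $y$.

{\it Step 1: the first terms.} The quadratic part of $h$ is nonzero, by the
weight $(1,1,1,0)$. It is a square by Corollary \ref{cubic}, so we can assume
that it is $t^2$. The cubic part of $h(0,z,x)$ is nonzero, by the weight
$(2,1,1,0)$. It is a cube by Corollary \ref{cubic} with $\kappa=\frac12$, so we
can assume that it is $z^3$. The same corollary with $\kappa=\frac23$ now gives
$$h_{(6,4,3)}=T^2+z^3,\qquad T=t+\lambda x^2,\quad\lambda\in\CC .$$
In the coordinates $T,z,x$, the only monomials of $(6,4,3)$-weight greater than
$12$ and $(3,2,1)$-weight less than $6$ are $zx^3$ and $x^5$. The corollary with
$\kappa=\frac34$ and then $\kappa=\frac56$ shows that they do not occur. Thus
\begin{equation}\label{six}
h\ \text{ has weight $6$ when }T,z,x\text{ have weights }3,2,1.
\end{equation}
The weight $(3,2,1,0)$ therefore excludes that $T$ is the restriction of a graded
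coordinate $t+\lambda y^ix^2$. So $\lambda\ne0$, and the integer $e$ defined by
$p_t+ep_y=2p_x$ is positive. After scaling $x$,
$$g_{(6,4,3,0)}=y^jQ^2+y^lz^3,\qquad Q=ty^e+x^2,\quad e\ge1 .$$
It remains to prove that $j=0$, $e=1$ and $l=0$.

{\it Step 2: $j=0$ and $e=1$.} Put $\fa=(t,z,x^2)=(t,z,Q)$. By \eqref{six},
$h\in T^2+xT\fa+\fa^3$. Consider the parts of $g$ of $(2,2,1,0)$-weight $4$, $5$
and at least $6$. The second one is divisible by $x$. It vanishes on
$\{Q=0,\ y=1\}$, so by homogeneity it is divisible by $Q$. Therefore
$$g\in y^jQ^2+xQ\fa+\fa^3 .$$
For the weight $(3,3,2,1)$, the ideal $\fa$ has weight $3$ and $Q$ has weight
$4$. This excludes $j\ge1$. For the weight $(4,4,3,1)$, the ideal $\fa$ has
weight $4$, and $Q$ has weight $6$ if $e\ge2$. This excludes $e\ge2$.

{\it Step 3: $l=0$.} Completing the square, we write
$$g=(Q+xK)^2+C(t,z)+D,\qquad K\in\fa,\quad D\in Q\fa^2+(t,z,x)\fa^3 .$$
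Here $C$ is a cubic form over $\CC[y]$ containing $y^lz^3$. The initial form of
$h$ for the weights \eqref{six} is, after a shift of $T$, equal to
$T^2+C(-x^2,z)|_{y=1}$. By Corollary \ref{cubic} with $\kappa=1$, the form
$C|_{y=1}$ is a cube. So $C=y^iL^3$. Since $g-C\in\mm^4$, we have $i=0$. If
$l\ge1$, then $L\in(t,yz)$, and $(4,3,3,2)$ excludes this.

Thus $g_{(6,4,3,0)}=z^3+(ty+x^2)^2$, and we interchange $t$ and $z$.
\end{proof}

\begin{theorem}\label{weight}
There are coordinates and a primitive weight $\bp$ such that $\bp(f)=|\bp|$, or
$f_\bp$ is lc, or $f_\bp=t^3+g_2^2(z,x,y)$ with $g_2$ an irreducible quadratic
form.
\end{theorem}
\begin{proof}
Combine Propositions \ref{min} and \ref{key}, and note that
$f_{\bp+\eta\bw}=(f_\bp)_\bw$ for small rational $\eta>0$.
\end{proof}

\section{\bf Purely log terminal blow-up in the case $t^3+g_2^2$}
In setting (B) put $z=u^2$, $x=uv$, $y=v^2$ on $M_0$. Then $M_0$ is the quotient
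of $\CC^4_{r,t,u,v}$ by $(u,v)\mapsto(-u,-v)$. The variables $r,t,u,v$ have
weights $3\delta,2\delta,\alpha,\beta$.

\begin{theorem}\label{conic}
Assume that $f_\bp=t^3+g_2^2(z,x,y)$ for some coordinates, some positive weight
$\bp$ and an irreducible quadratic form $g_2$. Then there are coordinates and
weights as in $(B)$ such that
$$g=r^2+t^3+tA(u,v)+B(u,v)$$
and $X_0$ is canonical outside $0$.
\end{theorem}
\begin{proof}
The form $g_2$ pairs the variables of weight $\lambda$ with those of weight
$\bp(g_2)-\lambda$. So a graded linear change gives $g_2=q=zy-x^2$.

Every function has a unique formal expansion in the monomials $q^it^jz^ky^lx^e$
with $e\le1$. Their initial forms $r^it^ju^{2k+e}v^{2l+e}$ are linearly
independent. So $\nu$ is the least weight of a monomial in the expansion. This
defines $\nu$ for real weights too.

Call coordinates together with positive real $\alpha,\beta,\delta$
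{\it admissible} if $\gamma>0$, $\nu(f)=6\delta$, and $q^2$ and $t^3$ occur in $f$
with coefficient $1$. The hypothesis gives such data with $\gamma=0$ in which all
other monomials of $f$ have weight greater than $6\delta$. Increasing $\delta$
slightly gives admissible data. In fixed coordinates the rational admissible
weights are dense among the admissible ones, so $a=\alpha+\beta-\delta\ge0$.

{\it Step 1: the function $\Psi=a^3/(\alpha\beta\gamma)$ attains its infimum.}
Take a rational minimizing sequence with $\alpha+\beta=1$ and convergent weights.
Then $\gamma+3a=1$ and $\frac23<\delta\le1$. Suppose that
$\alpha\beta\gamma\to0$. Then $a\to0$ and $\gamma\to1$, so
$\nu(\mm)\le2\min(\alpha,\beta)\to0$. But each of $q,t,z,x,y$ has weight at most
$3\delta$, so the Leibniz rule gives $\nu(J)\ge3\delta>2$. This contradicts Lemma
\ref{proper}. Hence $\alpha,\beta,\gamma$ have positive limits, and we pass to a
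subsequence as in Proposition \ref{min}. Fix minimizing data.

{\it Step 2: normal form.} Suppose that new coordinates give functions
$q',t',z',x',y'$ with the same values of $\nu$ as before, whose initial forms
generate $\CC[M_0]$. Then the new monomials again have independent initial forms,
so they define the same $\nu$. We use only such changes.

We have $g=r^2+2rb+\cdots$, where the dots do not involve $r$. Lift $b$ to a
polynomial $yb_1-2xb_2+zb_3$ in $t,z,x,y$ of weight $3\delta$. Put $z'=z+b_1$,
$x'=x+b_2$, $y'=y+b_3$. Each correction is heavier than its variable by $\gamma$,
so these are coordinates. Moreover
$$q'=q+b+(b_1b_3-b_2^2)$$
has initial form $r+b$. This completes the square. A shift of $t$ removes the term
in $t^2$, and we get $g=r^2+t^3+tA+B$ with even polynomials $A,B$.

{\it Step 3: if $a>0$, then no irreducible homogeneous $\ell(u,v)$ satisfies
$\ell^4\mid A$ and $\ell^6\mid B$.} First let $\ell=u$. Increase both $\alpha$
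and $\delta$ by a small $\eta>0$. Every monomial of $g$ gains at least $6\eta$,
so the data remain admissible. The number $a$ is unchanged, while $\alpha$ and
$\gamma$ increase. This contradicts minimality. The case $\ell=v$ is symmetric.
In particular $(A,B)\ne(0,0)$.

Now let $\ell=u^k-\lambda v^l$, $\lambda\ne0$. Then
$k\alpha=l\beta\le\delta<\alpha+\beta$, so $k=1$ or $l=1$; say $k=1$. If $l$ is
even, then $u+\lambda v^l$ is a second such factor. This gives
$2\alpha\le\delta<\alpha+\beta$, contrary to $\alpha=l\beta$. If $l=2m+1$, put
$$z'=z-2\lambda xy^m+\lambda^2y^{2m+1},\qquad x'=x-\lambda y^{m+1}.$$
This change preserves $q$ and turns $\ell$ into $u$, which was ruled out above.

{\it Step 4.} Pass to primitive integral weights as in Proposition \ref{min}. By
Proposition \ref{upgrade} and (F1), it is enough to show, for $a>0$, that
$(\CC^4_{r,t,u,v},\dv g)$ is lc outside $0$. Where $u=v=0$ the hypersurface is
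smooth. Near any other point, a slice $u=\mathrm{const}$ or $v=\mathrm{const}$ is
given by $r^2+t^3+tA(\xi)+B(\xi)$, where $\xi$ is a local parameter. Corollary
\ref{cubic}(1) applies unless $r,t,A,B$ all vanish at the point. In that case
Corollary \ref{cubic}(2) applies with $\kappa=\min(\frac14\ord A,\frac16\ord B)$,
which is less than $1$ by Step 3.
\end{proof}

\begin{remark}
If $\alpha=\beta$, then $\frac43<\delta/\alpha\le2$. As $A$ and $B$ are even and
not both zero, $\delta/\alpha$ is $\frac32$, $\frac53$ or $2$. Accordingly $tA+B$
is $tf_3$, $f_5$ or $tf_4+f_6$, where $f_k(z,x,y)$ is a form of degree $k$ taken
modulo $q$.
\end{remark}

\section{\bf Classification of the quasihomogeneous parts}
Let $X_0=\Spec R$ be three-dimensional and canonical outside $0$; that is, the
surfaces $S_i$ have at worst Du Val singularities. We assume that it is a
hypersurface as in (A), or that it has the form given by Theorem \ref{conic}. By
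\S\S2--3 and Corollary \ref{type}, the exceptional singularities $X$ are exactly
those that give, in suitable coordinates, such an $X_0$ which is exceptional. For
$a=0$ there is no further condition.

\begin{theorem}\label{test}
The singularity $X_0$ is canonical and exceptional if and only if $a>0$ and the
pair $(X_0,\frac1n\dv h)$ is klt outside $0$ for $n=4,6$ and all nonzero
$h\in R_{na}$. In this case the same holds for every $n$, and the minimal
complement index is
$$\min\Big\{n\ge1:\ na\in\sum\nolimits_j\ZZ_{\ge0}\,p_j\Big\}.$$
\end{theorem}
\begin{proof}
We may assume that $a>0$. Put $\Delta=\Diff_E(0)$. The residue form generating
$\omega_{X_0}$ has degree $a$. Let $\theta$ be its contraction with the Euler
vector field. It restricts to a generator of each $\omega_{S_i}$. The rational
$n$-canonical forms on $E$ are the forms $\theta^n/h$, where $h$ is a homogeneous
rational function of degree $na$. Thus the divisors $\Delta^+$ with
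$n(K_E+\Delta^+)\sim0$ are exactly the divisors $-\frac1n\dv(\theta^n/h)$. From
$K_{S_i}=\rho^*(K_E+\Delta)$ we get
$$\rho^*(\Delta^+-\Delta)=\tfrac1n\dv h|_{S_i}.$$
Since $R$ is normal, $\Delta^+\ge\Delta$ if and only if $h\in R_{na}$. By (F1),
$(E,\Delta^+)$ is klt if and only if $(X_0,\frac1n\dv h)$ is klt outside $0$.

For $b=1-\frac1m$ we have $\lfloor(n+1)b\rfloor=\lceil nb\rceil$. So the
$n$-complements of $K_E+\Delta$ are precisely those $\Delta^+\ge\Delta$ above for
which $(E,\Delta^+)$ is lc. Now apply (F3). The cases $n=1,2,3$ reduce to $n=4,6$
by taking powers of $h$.

If $X_0$ is exceptional, then every nonzero $h\in R_{na}$ gives an
$n$-complement. As $R$ is a domain generated by nonzero elements of degrees
$p_j$, such an $h$ exists if and only if $na\in\sum\ZZ_{\ge0}p_j$.
\end{proof}

In the next theorem $g$ is regarded as a polynomial in four variables. In setting
(B) these are $r,t,u,v$, and $\bp$ stands for $(3\delta,2\delta,\alpha,\beta)$.
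In both settings we then have $a=|\bp|-d$.

\begin{theorem}\label{bound}
If $X_0$ is exceptional, then the Newton polytope of $g$ is three-dimensional and
$$d+42a\le42\min_jp_j .$$
Hence $g$ has ordinary degree at most $42$, and at most $41$ in the canonical
case. Its weight is normal to one of the finitely many hyperplanes spanned by the
exponents of four monomials of degree at most $42$.
\end{theorem}
\begin{proof}
Let $p_4$ be the least weight, $c=a/p_4$ and $Z=\{g=0\}\subset\CC^4$. The pair
$(Z,c\dv x_4)$ is klt outside $0$. For $a=0$ this is clear. For $a>0$ it follows
from Theorem \ref{test} applied to a power of $x_4^2$, since $Z\to X_0$ is
\'etale in codimension one. So $c<1$, and by (F1) the pair $(\CC^4,Z+c\dv x_4)$
is plt outside $0$.

Let $P$ be the convex hull of the exponents of $g$. We claim that
$m_0=(1,1,1,1-c)$ is interior to $P$ in the hyperplane $\langle\bp,m\rangle=d$.
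Otherwise $\langle\bw,m_0\rangle\le\bw(g)$ for some rational $\bw$ not
proportional to $\bp$. Adding a multiple of $\bp$, we make $\bw$ non-negative
with a zero entry. The monomial valuation $\bw$ then has a centre of positive
dimension and log discrepancy $\langle\bw,m_0\rangle-\bw(g)\le0$. This
contradicts the plt property, as $Z$ is not a coordinate hyperplane.

Project $P$ to the first three coordinates, and let $\Pi$ be the convex hull of
the image and the origin. The point ${\bf1}=(1,1,1)$ is interior to $\Pi$. The
function $\lambda(m)=p_1m_1+p_2m_2+p_3m_3$ is at most $d$ on $\Pi$, and
$\lambda({\bf1})=d+a-p_4$. Any other lattice point with positive entries has
$\lambda\ge d+a$, so it is not interior. By (F4), the chord from the vertex $0$
through ${\bf1}$ reaches $\frac{42}{41}{\bf1}$. Thus $42(d+a-p_4)\le41d$, as
required.
\end{proof}

The bound is sharp. For $t^2+z^3+x^7+y^{41}$ we have $\bp=(861,574,246,42)$,
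$d=1722$ and $a=1$. This singularity is exceptional, since $R_4=R_6=0$.

\begin{example}\label{rows}
Let $g=t^2+z^3+zx^5+zy^k$ with $k$ prime to $10$. Outside $0$ there is only a
curve of $A_1$ singularities. We have $\bp=(15k,10k,4k,20)$ and $a=20-k$. The
least $n$ with $R_{na}\ne0$ is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$&7&9&11&13&17&19\\ \hline
$a$&13&11&9&7&3&1\\ \hline
$n$&8&10&12&16&20&20\\ \hline
\end{tabular}
\end{center}
As $n>6$, these singularities are exceptional of index $n$. By \eqref{diff}, the
different has coefficient $\frac34$ along $\{t=z=0\}$, $\frac12$ along the rest
of $\{t=0\}$, $\frac45$ along $\{x=0\}$ and $\frac{k-1}k$ along $\{y=0\}$. This
is row 2 of Table 1 in \cite{K2}.

Row 6 of that table contains $t^2+z^3+zx^5y+zy^7$, with $\bp=(105,70,24,20)$.
Formula \eqref{diff} gives the coefficients $\frac45$ along $\{x=0\}$ and $0$
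along $\{y=0\}$. The arXiv version of \cite{K2} prints $0$ and $\frac67$.
\end{example}

\begin{example}\label{nonunique}
Let $f=t^3+(zy-x^2)^2+z^4+y^5$, and take $(\alpha,\beta,\delta)=(15,12,20)$ in
(B). Then $g=r^2+t^3+u^8+v^{10}$, so $X_0$ is canonical outside $0$. The five
weights are $(60,40,30,27,24)$, and $a=7$. Since $R_{28}=R_{42}=0$, the
singularity $X$ is exceptional and belongs to case (2).

Suppose that $f_\bp=t^3+g_2^2$ in some coordinates. The restriction of the
quartic part of $f$ to the hyperplane defined by its cubic part does not depend
on the coordinates. It equals $(zy-x^2)^2+z^4$, which is not a square. So
$\bp\ne(4,3,3,3)$. Then the weights $k\bp+(4,3,3,3)$ with $k\gg0$ are pairwise
non-proportional and give the same initial form. Thus no choice of coordinates
makes the weight on $\CC^4$ unique.
\end{example}

\begin{thebibliography}{99}
\bibitem{AKN} G.~Averkov, J.~Kr\"umpelmann, B.~Nill, {\it Largest integral
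simplices with one interior integral point: solution of Hensley's conjecture and
related results}, Adv. Math. {\bf 274} (2015), 118--166; numbering as in
arXiv:1309.7967.
\bibitem{IP} S.~Ishii, Yu.~Prokhorov, {\it Hypersurface exceptional
singularities}, Internat. J. Math. {\bf 12} (2001), 661--687; arXiv:math/9910123.
\bibitem{IT} S.~Ishii, M.~Tomari, {\it Hypersurface non-rational singularities
which look canonical from their Newton boundaries}, Math. Z. {\bf 237} (2001),
125--147.
\bibitem{Kk} M.~Kawakita, {\it Inversion of adjunction on log canonicity},
Invent. Math. {\bf 167} (2007), 129--133.
\bibitem{Ka} Y.~Kawamata, {\it On Fujita's freeness conjecture for 3-folds and
4-folds}, Math. Ann. {\bf 308} (1997), 491--505.
\bibitem{Ko} J.~Koll\'ar, {\it Singularities of pairs}, Proc. Sympos. Pure Math.
{\bf 62}, Part 1 (1997), 221--287.
\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic
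varieties}, Cambridge Univ. Press, 1998.
\bibitem{K1} S.~A.~Kudryavtsev, {\it Classification of three-dimensional
exceptional log canonical hypersurface singularities. I}, Izv. Math. {\bf 66}
(2002), 949--1034; arXiv:math/0201025.
\bibitem{K2} S.~A.~Kudryavtsev, {\it Classification of three-dimensional
exceptional log canonical hypersurface singularities. II}, Izv. Math. {\bf 68}
(2004), 355--364; arXiv:math/0202105.
\bibitem{Li} C.~Li, {\it Minimizing normalized volumes of valuations}, Math. Z.
{\bf 289} (2018), 491--513.
\bibitem{Pr} Yu.~G.~Prokhorov, {\it Blow-ups of canonical singularities}, Algebra
(Moscow, 1998), de Gruyter, 2000, 301--317; arXiv:math/9810097.
\bibitem{T} M.~Tomari, {\it Multiplicity of filtered rings and simple K3
singularities of multiplicity two}, Publ. Res. Inst. Math. Sci. {\bf 38} (2002),
693--724.
\bibitem{Z} Z.~Zhuang, {\it On boundedness of singularities and minimal log
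discrepancies of Koll\'ar components}, arXiv:2202.06455.
\end{thebibliography}
\end{document}
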